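\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bl}{\tau_{\textnormal{bl}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{A short proof of the convergence of blanket times for sequences of random walks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For finite graphs that converge together with their random walks and local times, Andriopoulos gave asymptotic upper and lower bounds on the distribution function of the rescaled $\eps$-blanket time. We prove these bounds using only the portmanteau theorem and the strong Markov property. The main step is to cut one small loop out of the limiting path.

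The proof also removes the loss in $\eps$ from the upper bound. Consequently, the blanket times converge in distribution for every $\eps\in(0,1)$, with no hypothesis of continuity in $\eps$ or of scale invariance.
\end{abstract}

\section{Introduction}

The cover time of a random walk on a finite graph is the time needed to visit every vertex. The $\eps$-blanket time of Winkler and Zuckerman \cite{WZ} asks for more: every vertex must have received at least $\eps$ times its stationary share of the visits. Ding, Lee and Peres \cite{DLP} showed that the two times have comparable expectations. Following the approach of Croydon, Hambly and Kumagai \cite{CHK} to mixing times, Andriopoulos \cite{And} studied the law of the blanket time along a convergent sequence of graphs, and applied his results to critical random graphs. Our purpose is to give a simpler proof of his main theorem, \cite[Theorem 1.1]{And}. Statement numbers in \cite{And}, and our comments on its proofs, refer to the arXiv version of October 2018.

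We begin with the discrete framework. Let $G$ be a finite connected graph with at least two vertices, and let $d_G$ be a metric on its vertex set $V(G)$, such as the graph distance or the effective resistance. Take symmetric weights $\mu^G_{xy}$ that are positive on edges and zero elsewhere, and put $\mu^G_x:=\sum_y\mu^G_{xy}$ and $m^G:=\sum_x\mu^G_x$. The random walk $X^G$ steps from $x$ to $y$ with probability $\mu^G_{xy}/\mu^G_x$, and has stationary distribution $\pi^G(\{x\}):=\mu^G_x/m^G$. Its linearly interpolated local times and its $\eps$-blanket time are
\[
L^G_t(x):=\frac{1}{\mu^G_x}\int_0^t\mathbf{1}_{\{X^G_{\lfloor s\rfloor}=x\}}\,ds,
\qquad
\bl^G(\eps):=\inf\{t>0: m^GL^G_t(x)\ge\eps t,\ \forall x\in V(G)\}.
\]
Allowing only integer $t$ does not change our results; see the remark that ends Section \ref{bounds}.

For the limit, let $(K,d_K)$ be a compact metric space with a Borel probability measure $\pi$ of full support. Let $(X,(\bP_x)_{x\in K})$ be a $K$-valued Hunt process with jointly continuous local times. Thus $X$ is c\`adl\`ag and strong Markov, and almost surely there is a continuous function $(t,x)\mapsto L_t(x)$ such that
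\begin{equation}\label{occ}
\int_0^t\mathbf{1}_B(X_s)\,ds=\int_BL_t\,d\pi
\qquad\text{for all $t$ and all Borel }B\subseteq K.
\end{equation}
In \cite{And} the process is also $\pi$-symmetric, which we do not need. With $\inf\emptyset:=\infty$, set
\[
\bl(\eps):=\inf\{t>0: L_t(x)\ge\eps t,\ \forall x\in K\}.
\]
The topology in the following assumption is recalled in Section \ref{topology}. A superscript $n$ stands for $G^n$.

\begin{assum}\label{A1}
Fix $T>0$. The graphs $G^n$, with roots $\rho^n$, and the positive numbers $\alpha(n)$, $\beta(n)$ are such that
\[
\omega^n:=\left(\big(V(G^n),\alpha(n)d_{G^n},\rho^n\big),\ \pi^n,\ \big(X^n_{\lfloor\beta(n)t\rfloor}\big)_{t\in[0,T]},\ \Big(\frac{m^{G^n}}{\beta(n)}L^n_{\beta(n)t}\Big)_{t\in[0,T]}\right)
\]
under $\bP^n_{\rho^n}$ converges in distribution to $\big((K,d_K,\rho),\pi,(X_t)_{t\in[0,T]},(L_t)_{t\in[0,T]}\big)$ under $\bP_\rho$, for some $\rho\in K$, in the extended pointed Gromov-Hausdorff topology.
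\end{assum}

The theorem in \cite{And} requires in addition that $\alpha(n)\beta(n)=m^{G^n}$, so that the factor in front of the local times is $\alpha(n)$. That factor is not displayed in \cite[Assumption 1]{And}, but it is used throughout the proof there. We have also made explicit the exclusion of $t=0$ from the infima, without which every blanket time would vanish.

\begin{theorem}\label{main}
Under Assumption \ref{A1}, for every $\eps\in(0,1)$ and $t\in[0,T]$,
\begin{align}
\limsup_{n\to\infty}\bP^n_{\rho^n}\big(\beta(n)^{-1}\bl^n(\eps)\le t\big)&\le\bP_\rho\big(\bl(\eps)\le t\big),\label{upper}\\
\liminf_{n\to\infty}\bP^n_{\rho^n}\big(\beta(n)^{-1}\bl^n(\eps)\le t\big)&\ge\bP_\rho\big(\bl(\eps)<t\big).\label{lower}
\end{align}
\end{theorem}

Theorem 1.1 of \cite{And} consists of \eqref{lower}, and of \eqref{upper} with $\bl(\eps(1-\delta))$ on the right-hand side, for any $\delta\in(0,1)$. It follows at once, since $\bl(\eps(1-\delta))\le\bl(\eps)$. Our two bounds agree at every $t$ that is not an atom of $\bl(\eps)$, which gives the next result. In \cite[Corollary 1.2]{And} this convergence needs the extra hypothesis that $\bl$ is almost surely continuous at $\eps$.

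\begin{corollary}\label{conv}
If Assumption \ref{A1} holds for every $T>0$, then $\beta(n)^{-1}\bl^n(\eps)\to\bl(\eps)$ in distribution on $[0,\infty]$, for every $\eps\in(0,1)$.
\end{corollary}

The proof in \cite{And} shows that the space of quadruples is separable, embeds all the graphs in one metric space, applies Skorohod's representation theorem, and compares blanket times at the levels $\eps$ and $\eps(1\pm\delta)$. To reach \eqref{lower}, it then invokes the right-continuity of $\bl$ at $\eps$, without giving a proof. This property can fail for an individual path. Let $K=\{a,b\}$ with $\pi$ uniform, and let the path be at $b$ during $[3,4)$ and at $a$ otherwise. Then $\bl(1/2)=4$, whereas $\bl(\eps)=\infty$ for every $\eps>1/2$. For the random graph limits treated in \cite{And}, continuity is obtained separately, from the scaling of It\^o's excursion measure.

We need none of these constructions, and we keep $\eps$ fixed. The blanket time is the first time at which the smallest local time reaches the line $s\mapsto\eps s$. Reaching the line is a closed condition and exceeding it is an open one, so the portmanteau theorem applies directly. It remains to see that the limiting process exceeds the line as soon as it reaches it. Since $\eps<1$, some point $x$ has local time to spare at that moment. Cutting out a short loop at $x$ saves time and removes only spare local time, so the new path exceeds the line. By the strong Markov property, the new path is no more likely to do so than the old one.

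Several of the ingredients are familiar. The semicontinuity of first passage times is standard \cite[Section VI.2]{JS}. The idea of trapping the discrete time between two times of the limiting process is due, for cover times, to Croydon \cite[Corollary 7.3]{Cro}, and was adapted to blanket times in \cite{And}. Excising parts of a Markov path is also a classical device; see Knight and Pittenger \cite{KP}. We have not seen it used as in Proposition \ref{strict}. The analogue of that proposition for cover times was proved on the Brownian continuum random tree by Andriopoulos, Croydon, Margarint and M\'enard \cite{ACMM}, using a Ray-Knight theorem. Our argument requires $\eps>0$ and does not recover their result.

Section \ref{topology} identifies the open and the closed event. Section \ref{bounds} contains the cutting argument and the proof of Theorem \ref{main}. Section \ref{random} records the version for random graphs.

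\section{The extended Gromov-Hausdorff topology}\label{topology}

Let $\mathbb{K}$ be the space of quadruples $\omega=(K,\pi,X,L)$, where $K$ is a rooted compact metric space, $\pi$ is a Borel probability measure of full support, $X:[0,T]\to K$ is c\`adl\`ag, and $L$ is continuous on $[0,T]\times K$ and satisfies \eqref{occ}. The topology of Assumption \ref{A1} is defined by the distance
\[
d_{\mathbb{K}}(\omega,\omega'):=\inf_{Z,\mathcal{C},\lambda}\Big\{d^Z_P(\pi,\pi')+\sup_s|\lambda(s)-s|+\sup_sd_Z(X_{\lambda(s)},X'_s)
+\sup_{(x,x')\in\mathcal{C}}\Big(d_Z(x,x')+\sup_s|L_s(x)-L'_s(x')|\Big)\Big\}.
\]
Here $Z$ is a metric space containing isometric copies of $K$ and $K'$, with Prokhorov distance $d_P^Z$, and $\lambda$ is an increasing homeomorphism of $[0,T]$. The set $\mathcal{C}\subseteq K\times K'$ is a correspondence, meaning that it projects onto both factors, and it contains the pair of roots. The space in \cite{And} is larger than ours. However, each $\omega^n$ satisfies \eqref{occ} by the definition of $L^n$, so all the quadruples in Assumption \ref{A1} lie in the subspace $\mathbb{K}$, and the convergence in distribution holds there.

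Since $L$ is continuous and $\pi$ has full support, \eqref{occ} shows that $L_0=0$, that $L_s$ is non-decreasing in $s$, and that
\begin{equation}\label{support}
L_b-L_a=0\quad\text{outside the closure of }X[a,b]:=\{X_s:a\le s\le b\}.
\end{equation}
Indeed, $L_b-L_a$ is a continuous density of a non-negative measure carried by that closure.

From now on fix $\eps\in(0,1)$, and write
\[
\ell(s):=\min_{x\in K}L_s(x),\qquad
\tau:=\inf\{s>0:\ell(s)\ge\eps s\},\qquad
\sigma:=\inf\{s>0:\ell(s)>\eps s\}.
\]
Clearly $\tau\le\sigma$. On $\mathbb{K}$ the infima run over $(0,T]$. For a path defined at all times, this restriction does not affect the events $\{\tau\le t\}$ and $\{\sigma<t\}$ with $t\le T$, because the infimum defining $\tau$ is attained when $0<\tau<\infty$.

\begin{lemma}\label{semi}
For every $t\in[0,T]$, the set $\{\sigma<t\}$ is open in $\mathbb{K}$ and the set $\{\tau\le t\}$ is closed.
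\end{lemma}

\begin{proof}
Comparing a minimizing point with a partner in $\mathcal{C}$ gives $\sup_s|\ell(s)-\ell'(s)|\le d_{\mathbb{K}}(\omega,\omega')$. Hence $\{\sigma<t\}=\bigcup_{0<s<t}\{\ell(s)>\eps s\}$ is open.

Now let $\omega_k=(K_k,\pi_k,X^{(k)},L^{(k)})$ satisfy $\tau(\omega_k)\le t$ and $d_{\mathbb{K}}(\omega,\omega_k)<\eta_k\to0$. Choose $0<s_k\le t+1/k$ with $\ell_k(s_k)\ge\eps s_k$, and pass to a subsequence along which $s_k\to s\le t$. By uniform convergence $\ell(s)\ge\eps s$, which gives $\tau(\omega)\le t$ if $s>0$.

Suppose that $s=0$. As $\ell_k(s_k)>0$, the set $X^{(k)}[0,s_k]$ is dense in $K_k$ by \eqref{support}. Every point of $K$ is therefore within distance $2\eta_k$ of $X[0,s_k+\eta_k]$, for large $k$. Right-continuity at $0$ forces $K=\{X_0\}$. Then $\ell(u)=u$ for all $u$ by \eqref{occ}, and $\tau(\omega)=0$.
\end{proof}

\section{Loop removal and distributional bounds}\label{bounds}

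\subsection{Cutting out a loop}

We now consider the limiting process on $[0,\infty)$, so that $\tau=\bl(\eps)$. By \eqref{occ} and continuity, $L_s(y)$ is the limit, as $k\to\infty$, of the time spent in the ball $B(y,1/k)$ up to time $s$ divided by $\pi(B(y,1/k))$. Thus $L$ is adapted, and $L$, $\tau$ and $\sigma$ are given by fixed measurable functionals on all paths with continuous local times.

\begin{proposition}\label{strict}
For every $t\ge0$, we have $\bP_\rho(\tau<t)=\bP_\rho(\sigma<t)$.
\end{proposition}

\begin{proof}
For $x\in K$, consider the event
\[
A_x:=\{\text{there is }s\in(0,t)\text{ with }\ell(s)\ge\eps s\text{ and }L_s(x)>\eps s\}.
\]
Each $A_x$ contains $\{\sigma<t\}$. For $s>0$ the open set $\{x:L_s(x)>\eps s\}$ is non-empty, because $\int L_s\,d\pi=s>\eps s$. So $\{\tau<t\}$ is the union of the events $A_x$ over a countable dense set of points $x$. It therefore suffices to fix $x$ and prove that
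\begin{equation}\label{goal}
\bP_\rho(A_x)\le\bP_\rho(\sigma<t),
\end{equation}
since each $A_x\setminus\{\sigma<t\}$ is then a null set.

For $h\ge0$, define the stopping time $\gamma_h:=\inf\{u:L_u(x)>h\}$. If it is finite, then $L_{\gamma_h}(x)=h<L_u(x)$ for all $u>\gamma_h$, so $X_{\gamma_h}=x$ by \eqref{support} and right-continuity. In that case, let $Y^h$ be the path $X$ with the loop between $\gamma_0$ and $\gamma_h$ removed:
\[
Y^h_u:=\begin{cases}X_u,&u<\gamma_0,\\ X_{u+\gamma_h-\gamma_0},&u\ge\gamma_0.\end{cases}
\]
It has continuous local times, equal to $L_u$ for $u\le\gamma_0$ and to $L_{u+\gamma_h-\gamma_0}-(L_{\gamma_h}-L_{\gamma_0})$ for $u\ge\gamma_0$.

Given $\gamma_0<\infty$ and $(X_u)_{u<\gamma_0}$, let $g$ be the probability that this initial piece, followed by an independent path of law $\bP_x$, has $\sigma<t$. The strong Markov property, applied at $\gamma_h$ and then at $\gamma_0$, gives
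\begin{equation}\label{law}
\bP_\rho\big(\gamma_h<\infty,\ \sigma(Y^h)<t\big)=\mathbf{E}_\rho[g;\gamma_h<\infty]\le\mathbf{E}_\rho[g;\gamma_0<\infty]\le\bP_\rho(\sigma<t).
\end{equation}

Suppose now that $A_x$ occurs, and let $s$ be as in its definition. For $0<h<L_s(x)$ we have $\gamma_0<\gamma_h<s$, and $\gamma_h\downarrow\gamma_0$ as $h\downarrow0$. Choose $\eta>0$ and a closed ball $B$ of positive radius around $x$ such that
\[
L_s\ge\eps s+\eta\mathbf{1}_B\quad\text{on }K.
\]
For all small $h>0$, right-continuity at $\gamma_0$ gives $X[\gamma_0,\gamma_h]\subseteq B$, and joint continuity gives $L_{\gamma_h}-L_{\gamma_0}\le\eta$ on the compact space $K$. By \eqref{support}, it follows that $L_{\gamma_h}-L_{\gamma_0}\le\eta\mathbf{1}_B$. At time $s':=s-(\gamma_h-\gamma_0)\in(\gamma_0,s)$, the local times of $Y^h$ thus satisfy
\[
L_s-(L_{\gamma_h}-L_{\gamma_0})\ge\eps s>\eps s'\quad\text{on }K.
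\]
Hence, on $A_x$, we have $\gamma_h<\infty$ and $\sigma(Y^h)<t$ for all sufficiently small $h>0$. Fatou's lemma along $h=1/k$ turns \eqref{law} into \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use the portmanteau theorem \cite[Theorem 2.1]{Bil}: if $P_n\to P$ weakly on a metric space, then $\limsup P_n(F)\le P(F)$ for closed $F$, and $\liminf P_n(O)\ge P(O)$ for open $O$. It does not require separability.

\begin{proof}[Proof of Theorem \ref{main}]
By definition, $\{\beta(n)^{-1}\bl^n(\eps)\le t\}=\{\tau(\omega^n)\le t\}$. Since $\{\tau\le t\}$ is closed by Lemma \ref{semi}, we obtain \eqref{upper}. This set contains the open set $\{\sigma<t\}$, so by Proposition \ref{strict},
\[
\liminf_{n\to\infty}\bP^n_{\rho^n}\big(\tau(\omega^n)\le t\big)\ge\bP_\rho(\sigma<t)=\bP_\rho(\tau<t),
\]
which is \eqref{lower}.
\end{proof}

\begin{remark}
The theorem remains true if the infimum defining $\bl^n(\eps)$ runs over positive integers. This can only increase the blanket time, so \eqref{upper} persists. For \eqref{lower}, let $O_j\subseteq\mathbb{K}$ be the set on which $\ell(s)>\eps s$ throughout some closed subinterval of $(0,t)$ of length $1/j$. These sets are open and increase to $\{\sigma<t\}$. If $\omega^n\in O_j$ and $\beta(n)\ge j$, then the integer blanket time is less than $\beta(n)t$. When $\beta(n)\to\infty$, we conclude by applying the portmanteau theorem to $O_j$ and letting $j\to\infty$.

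If instead $\beta(n)$ is bounded along a subsequence, there is $a\in(0,T]$ such that, along it, the rescaled walk is constant on $[0,a)$ and has $\ell(a)=0$. Both conditions are closed, so they hold almost surely in the limit. By the Markov property $X$ never moves, and so $\ell(s)=(s/a)\ell(a)=0$ for all $s$. The right-hand side of \eqref{lower} is then zero.
\end{remark}

\section{Random graphs}\label{random}

Suppose finally that the graphs $G^n$ and the limiting data $(K,d_K,\rho,\pi,(\bP_x)_{x\in K})$ are random, and that almost every realization of the latter is as in the introduction. Averaging $\bP^n_{\rho^n}$ and $\bP_\rho$ over this randomness gives the annealed laws $\mathbb{P}_{\rho^n}$ and $\mathbb{P}_\rho$.

\begin{corollary}\label{annealed}
Theorem \ref{main} and Corollary \ref{conv} remain true when the annealed laws are used both in Assumption \ref{A1} and in the conclusions.
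\end{corollary}

\begin{proof}
Proposition \ref{strict} applies to almost every realization, and averaging gives $\mathbb{P}_\rho(\tau<t)=\mathbb{P}_\rho(\sigma<t)$. Lemma \ref{semi} is deterministic, so the proof of Theorem \ref{main} is unchanged.
\end{proof}

The examples in \cite[Section 4]{And} are critical Galton-Watson trees, the critical Erd\H{o}s-R\'enyi random graph and the critical configuration model. Each is treated in two steps. The first is the joint convergence of the spaces, walks and local times. That is the hypothesis of our results, and we do not reprove it. General criteria for such convergence, covering these three models among others, have since been given by Noda \cite{Noda1,Noda2}, who also corrects the argument for the configuration model. The second step is the continuity of the limiting blanket time in $\eps$, which is argued model by model through excursion measures, scaling and changes of measure. Corollary \ref{annealed} makes that step unnecessary.

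\end{document}
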